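# The Menous–Novelli–Thibon cone theorem as a limit of geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menous, Novelli and Thibon showed that the signed indicator functions of certain polyhedral cones multiply like the monomial basis of the algebra WQSym. We prove this product rule by summing geometric series and taking one limit. The proof needs no induction, no recursion for the product, no Rota–Baxter identity and no theory of polyhedra, and it is valid at every point, boundaries included. We also prove directly that the indicator functions are linearly independent, which completes the isomorphism. The multiset version and the theorem on random walks follow by substitution and integration.

## 1. The theorem and its known proofs

Let $a$ be a word over a totally ordered alphabet, with distinct letters $b_1<\dots<b_r$. Replacing each $b_k$ by $k$ gives the *packed word* $\operatorname{pack}(a)$. For packed words $u,v$, let $u*v$ be the set of packed words $w=w'w''$ with $\operatorname{pack}(w')=u$ and $\operatorname{pack}(w'')=v$.

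The algebra $\mathbf{WQSym}$, taken here over $\mathbb R$, has the basis $\mathbf M_u=\sum_{\operatorname{pack}(a)=u}a$, where $a$ runs over the words on an infinite ordered alphabet. Packing preserves the relative order of letters, so
$$
\mathbf M_u\mathbf M_v=\sum_{w\in u*v}\mathbf M_w. \tag{1}
$$

For $T\subseteq[n]=\{1,\dots,n\}$, write $x(T)=\sum_{i\in T}x_i$ and $z^T=\prod_{i\in T}z_i$. A packed word $u$ of length $n$ with $\max u=r$ is determined by the chain
$$
\emptyset\ne U_1\subsetneq\dots\subsetneq U_r=[n],\qquad U_k=\{i:u_i\le k\}.
$$
Its cone and its signed indicator function are
$$
K_u=\{x\in\mathbb R^n: x(U_1)\ge0,\ \dots,\ x(U_r)\ge 0\},\qquad \kappa_u=(-1)^r\,\mathbf 1_{K_u}.
$$
For the empty word, $\kappa_\emptyset=1$.

Let $\mathcal F_n$ be the space of measurable functions on $\mathbb R^n$ modulo equality almost everywhere. Give $\bigoplus_n\mathcal F_n$ the product $(g\star h)(x',x'')=g(x')h(x'')$, and let $\mathcal P$ be the subalgebra generated by the $\mathbf 1_{K_u}$.

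**Theorem 1** (Menous–Novelli–Thibon [MNT, Theorem 5.2]).

**(a)** *For packed words $u,v$ of lengths $m,n$, and every $x=(x',x'')\in\mathbb R^m\times\mathbb R^n$,*
$$
\kappa_u(x')\,\kappa_v(x'')=\sum_{w\in u*v}\kappa_w(x). \tag{2}
$$

**(b)** *The $\kappa_u$ are linearly independent modulo equality almost everywhere.*

*Hence $\mathbf 1_{K_u}\mapsto(-1)^{\max u}\mathbf M_u$ defines an isomorphism of algebras $\mathcal P\to\mathbf{WQSym}$.*

### Previous proofs

The theorem grew out of the averages induced by diffusion in Écalle's resummation theory [EM]. I know of three approaches to it.

1. **Integer point transforms** [MNT, §5]. One changes to a second basis of WQSym and a second family of cones. One then encodes these cones by Laurent series, compares domains of convergence, and proves a rational identity by residues and induction.

2. **Rota–Baxter induction** [MNT, §§8–9]. This is the simplest self-contained proof I know. One describes $u*v$ recursively by its last block. For $H=\mathbf 1_{[0,\infty)}$, one checks by cases that
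$$H(a)H(b)=\bigl(H(a)+H(b)-1\bigr)H(a+b).$$
An induction then matches the three terms of the recursion, with signs, to the three terms of this identity. The later treatment of the resulting characters by Birkhoff factorization [MNT2, §4] also rests on a Rota–Baxter structure.

3. **Polarity** [Ea], [NO]. For the sections of the cones by $x([n])=0$, Early obtains the product rule and linear independence by dualizing the faces of the braid arrangement. This uses the theorem that polarity preserves linear relations among indicator functions of closed polyhedral cones [BP, Theorem 2.7].

### What is new

Besides the cones, [MNT, §6] realizes WQSym by rational functions, and presents this as a separate construction. Our observation is that **the cone realization is a pointwise limit of the rational one**.

The rational realization is just (1) with each word replaced by a monomial. So (2) follows from the definition of WQSym, without any analysis of the set $u*v$. None of the three steps of the Rota–Baxter proof is needed. The signs need no bookkeeping either: each is the value of $1/(z-1)$ at $z=0$. I have not found this deduction in the literature. Section 2 gives it in full, including the rational identity.

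Part (b) is needed for the isomorphism, but is not argued separately in [MNT]. Section 3 proves it without polarity. Section 4 derives the other forms of the main result of [MNT]. No result of [MNT] is assumed, and Sections 2 and 3 use no cited result at all.

The ingredients are classical. Summing over gaps is the basic computation for $P$-partitions [St]. Using a generating function outside its domain of convergence is familiar from the formulas of Brion, Lawrence and Varchenko [BHS]. The one-variable limit is the zero-temperature limit of the Bose factor. Moulds built from step functions and from exponentials both belong to Écalle's calculus; see [EV].

## 2. Proof of the product rule

**Sum.** A word $a$ of negative integers with $\operatorname{pack}(a)=u$ is determined by its letters $b_1<\dots<b_r$. Put $b_{r+1}=0$. The gaps $d_k=b_{k+1}-b_k$ are arbitrary positive integers, and
$$z^a:=\prod_i z_i^{a_i}=\prod_k (z^{U_k})^{-d_k}.$$
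So for real $z_i>1$,
$$
\sum_{\operatorname{pack}(a)=u}z^a=\prod_{k=1}^r\frac1{z^{U_k}-1}=:G_u(z).
$$
Take the negative integers as the alphabet in (1), and replace each word $a$ by $z^a$, where $z=(z',z'')$. This gives
$$
G_u(z')\,G_v(z'')=\sum_{w\in u*v}G_w(z). \tag{3}
$$
Both sides are rational functions, so (3) holds wherever no denominator vanishes.

**Limit.** Fix $x$, put $z_i=e^{-tx_i}/t$, and let $t\to+\infty$. For nonempty $T$, the number $z^T=t^{-|T|}e^{-t\,x(T)}$ tends to $0$ if $x(T)\ge0$, and to $\infty$ if $x(T)<0$. Thus $z^T\ne1$ for large $t$, and
$$
\frac1{z^T-1}\longrightarrow-\mathbf 1_{\{x(T)\ge0\}}.
$$
Each $G$ in (3) therefore tends to the corresponding $\kappa$, and (3) becomes (2). ∎

For example, when $u=v=1$, identity (3) reads
$$
\frac1{(z_1-1)(z_2-1)}=\frac1{(z_1-1)(z_1z_2-1)}+\frac1{(z_2-1)(z_1z_2-1)}+\frac1{z_1z_2-1}.
$$
Its limit is $\mathbf 1_{K_1\times K_1}=\mathbf 1_{K_{12}}+\mathbf 1_{K_{21}}-\mathbf 1_{K_{11}}$.

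## 3. Proof of linear independence

We isolate one cone by taking a finite difference across each of its walls.

Suppose that a nontrivial relation $\sum_v c_v\mathbf 1_{K_v}=0$ holds almost everywhere on $\mathbb R^n$, where $n\ge1$. Choose $u$ with $c_u\neq0$ and with $r=\max u$ as large as possible. Call $B_k=\{i:u_i=k\}$ the $k$th *block*. Say that $T\subseteq[n]$ has *type $k$* if it is a union of blocks, the last of which is $B_k$.

Choose $p\in\mathbb R^n$ such that $p(T)=0$ exactly when $T$ is a union of blocks. A generic point of the subspace $p(B_1)=\dots=p(B_r)=0$ has this property. Scale $p$ so that every nonzero $|p(T)|$ exceeds $2^{r+1}$.

For $\varepsilon\in\{\pm1\}^r$, form $p^\varepsilon$ from $p$ by adding $\varepsilon_k2^k$ to one fixed coordinate in each block $B_k$. Since $2^k>2+\dots+2^{k-1}$, every nonempty $T$ satisfies
$$
\operatorname{sign}p^\varepsilon(T)=
\begin{cases}
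\varepsilon_k&\text{if $T$ has type $k$},\\
\operatorname{sign}p(T)&\text{if $T$ is not a union of blocks}.
\end{cases}
$$
None of these signs is zero. So each $\mathbf 1_{K_v}$ is constant near $p^\varepsilon$, and the relation holds at $p^\varepsilon$. Hence
$$
\sum_v c_v\lambda_v=0,\qquad\text{where}\quad
\lambda_v=\sum_{\varepsilon}\varepsilon_1\cdots\varepsilon_r\,\mathbf 1_{K_v}(p^\varepsilon).
$$
We have $\lambda_u=1$, since only $\varepsilon=(1,\dots,1)$ contributes.

Suppose that $c_v\lambda_v\ne0$. Then $\mathbf 1_{K_v}(p^\varepsilon)$ depends on every $\varepsilon_k$, so the chain $V_1\subset V_2\subset\cdots$ of $v$ contains a set of each type $1,\dots,r$. This chain has at most $r$ members, so $V_k$ has type $k$ for each $k$. Thus $V_k\subseteq U_k$, and $V_k\supseteq V_j\supseteq B_j$ for all $j\le k$. It follows that $V_k=U_k$ for all $k$, that is, $v=u$.

The relation therefore reduces to $c_u=0$, a contradiction. This proves (b).

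By (a), the $\kappa_u$ span $\mathcal P$ and multiply as the $\mathbf M_u$ do. By (b), they form a basis. This proves Theorem 1. ∎

## 4. The other forms of the result

Because (2) holds at every point, we may substitute arbitrary linear forms into it. We may also integrate it against singular measures.

### 4.1 Multiset compositions

Let $\mathbf A=(A_1,\dots,A_r)$ be a sequence of nonempty finite multisets of real variables. Write $s_A$ for the sum of the elements of a multiset $A$, and put
$$
\alpha(\mathbf A)=(-1)^r\prod_{k=1}^rH(s_{A_1}+\dots+s_{A_k}).
$$

Let $\mathbf B=(B_1,\dots,B_q)$ be another such sequence, in new variables. The product of $\mathbf A$ and $\mathbf B$ in the algebra $\mathbf{MQSym}$ is the sum of their quasi-shuffles $\mathbf C^w$, indexed by $w\in(12\cdots r)*(12\cdots q)$. The $k$th part of $\mathbf C^w$ is the union of those entries of the list $A_1,\dots,A_r,B_1,\dots,B_q$ at whose positions $w$ has the letter $k$.

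**Corollary 2** ([MNT, Theorem 8.1]). $\ \alpha(\mathbf A)\,\alpha(\mathbf B)=\sum_w\alpha(\mathbf C^w)$.

*Proof.* Take $u=12\cdots r$ and $v=12\cdots q$ in (2), and evaluate at $(s_{A_1},\dots,s_{A_r},s_{B_1},\dots,s_{B_q})$. ∎

### 4.2 The fundamental basis

List the blocks of $u$ in order, each increasingly, as $\sigma_1,\dots,\sigma_n$, and put $T_j=\{\sigma_1,\dots,\sigma_j\}$. Let $J$ be the set of $j$ for which $T_j$ belongs to the chain of $u$. The basis element $\Phi_u$ is the sum of the $\mathbf M_v$ whose chain is obtained from that of $u$ by inserting any subset of the other $T_j$.

Under $\mathbf M_v\mapsto\kappa_v$, the element $(-1)^{\max u}\Phi_u$ therefore maps to
$$
\prod_{j\in J}H(x(T_j))\prod_{j\notin J}\bigl(1-H(x(T_j))\bigr).
$$
This is the indicator function of the cone $C_u$ defined by $x(T_j)\ge0$ for $j\in J$ and $x(T_j)<0$ for $j\notin J$. We obtain the form of the isomorphism stated in [MNT, Theorem 5.5].

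### 4.3 Random walks

We use three standard facts about noncommutative symmetric functions $\mathbf{Sym}$ and quasi-symmetric functions $QSym$; see [G+] for these algebras.

For a composition $I$ of $n$, let $\ell(I)$ be its length and $\operatorname{Des}I\subseteq[n-1]$ its set of proper partial sums. Let $S^I$, $\Lambda^I$ and $R_I$ be the complete, elementary and ribbon bases of $\mathbf{Sym}$, and put $E^I=(-1)^n\Lambda^I$. Let $M_I$ be the monomial basis of $QSym$.

**(F1)** Letting the letters commute gives a surjective algebra morphism $\mathbf{WQSym}\to QSym$. It sends $\mathbf M_u$ to $M_I$, where $I$ lists the block sizes of $u$.

**(F2)** The Hopf algebras $\mathbf{Sym}$ and $QSym$ are dual, with dual bases $S^I$ and $M_I$. So for a linear form $\varphi$, the series $\sum_I\varphi(M_I)S^I$ is grouplike if $\varphi$ is a character. It is primitive if $\varphi$ vanishes on $1$ and on all products of two elements of positive degree. The same holds with $E^I$ in place of $S^I$, since $\Delta E_n=\sum_kE_k\otimes E_{n-k}$, just as for $S_n$.

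**(F3)** $S^I$ is the sum of the $R_J$ with $\operatorname{Des}J\subseteq\operatorname{Des}I$. Likewise, $\Lambda^I$ is the sum of the $R_J$ with $[n-1]\setminus\operatorname{Des}J\subseteq\operatorname{Des}I$.

For $x\in\mathbb R^n$, put $s_k=x_1+\dots+x_k$. Record the signs of this walk by the signed ribbon
$$
\rho(x)=(-1)^{\ell(J)-1}R_J,\qquad \operatorname{Des}J=\{k<n:s_k<0\}.
$$

For $f\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$, define measures on $\mathbb R^n$ by
$$
d\mu_n=f(x_1)\cdots f(x_n)\,dx,\qquad d\nu_n=f(x_1)\cdots f(x_n)\,\delta(s_n)\,dx.
$$
For $n\ge2$, the symbol $\delta(s_n)\,dx$ means $dx_1\cdots dx_{n-1}$ on the hyperplane $s_n=0$. This is a constant multiple of surface measure, and $\nu_n$ has total variation at most $\|f\|_\infty\|f\|_1^{n-1}$. Let $\nu_1$ be any multiple of the point mass at $0$, and put $\mu_0=1$, $\nu_0=0$. All these measures are finite and invariant under permutations of the coordinates.

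The three series of [MNT, §3] are
$$
R_f=1+\sum_{n\ge1}\int_{s_n\ge0}\rho\,d\mu_n,\qquad
L_f=1-\sum_{n\ge1}\int_{s_n<0}\rho\,d\mu_n,\qquad
D_f=\sum_{n\ge1}\int\rho\,d\nu_n.
$$

**Corollary 3** ([MNT, Theorem 3.2]). *The series $R_f$ and $L_f$ are grouplike, and $D_f$ is primitive.*

*Proof.* For $u$ of length $n$, set
$$
\chi_\pm(\mathbf M_u)=\int\kappa_u(\pm x)\,d\mu_n(x),\qquad
\psi(\mathbf M_u)=\int\kappa_u\,d\nu_n.
$$
By permutation invariance, these values depend only on the block sizes of $u$. So the three linear forms descend to $QSym$ by (F1).

By (2) and Fubini's theorem, $\chi_+$ and $\chi_-$ are characters. If $u,v$ have lengths $m,n\ge1$, then (2) also gives
$$
\psi(\mathbf M_u\mathbf M_v)=\pm\,\nu_{m+n}(K_u\times K_v)=0.
$$
Indeed, on $K_u\times K_v$ we have $s_m\ge0$ and $s_{m+n}-s_m\ge0$. So $s_{m+n}=0$ forces $s_m=0$, which defines a null subset of the hyperplane.

Finally, inclusion–exclusion in (F3) gives
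$$
\rho(x)=\sum_{I:\ s_k\ge0\text{ for all }k\in\operatorname{Des}I}(-1)^{\ell(I)}E^I
\;=\;-\sum_{I:\ s_k<0\text{ for all }k\in\operatorname{Des}I}(-1)^{\ell(I)}S^I.
$$
If $u$ is the nondecreasing packed word with block sizes $I$, then $\max u=\ell(I)$, and $K_u$ is defined by $s_k\ge0$ for $k\in\operatorname{Des}I\cup\{n\}$. Integrating, and noting that hyperplanes are $\mu_n$-null, we get
$$
R_f=\sum_I\chi_+(M_I)E^I,\qquad
L_f=\sum_I\chi_-(M_I)S^I,\qquad
D_f=\sum_I\psi(M_I)E^I.
$$
Now apply (F2). ∎

## References

[BHS] M. Beck, C. Haase and F. Sottile, *Theorems of Brion, Lawrence, and Varchenko on rational generating functions for cones*, arXiv:math/0506466.

[BP] A. Barvinok and J. Pommersheim, *An algorithmic theory of lattice points in polyhedra*, in New Perspectives in Algebraic Combinatorics, MSRI Publ. 38 (1999), 91–147.

[Ea] N. Early, *Canonical bases for permutohedral plates*, arXiv:1712.08520.

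[EM] J. Écalle and F. Menous, *Well-behaved convolution averages and the non-accumulation theorem for limit-cycles*, in The Stokes Phenomenon and Hilbert's 16th Problem, World Scientific, 1996.

[EV] J. Écalle and B. Vallet, *The arborification-coarborification transform: analytic, combinatorial, and algebraic aspects*, Ann. Fac. Sci. Toulouse Math. (6) 13 (2004), 575–657.

[G+] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, *Noncommutative symmetric functions*, Adv. Math. 112 (1995), 218–348.

[MNT] F. Menous, J.-C. Novelli and J.-Y. Thibon, *Mould calculus, polyhedral cones, and characters of combinatorial Hopf algebras*, Adv. in Appl. Math. 51 (2013), 177–227; arXiv:1109.1634.

[MNT2] F. Menous, J.-C. Novelli and J.-Y. Thibon, *Tree expansions of some Lie idempotents*, arXiv:2307.03001.

[NO] W. Norledge and A. Ocneanu, *Hopf monoids, permutohedral cones, and generalized retarded functions*, arXiv:1911.11736.

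[St] R. P. Stanley, *Ordered structures and partitions*, Mem. Amer. Math. Soc. 119 (1972).
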